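\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Thin ladders without geometric hypotheses]{Fourier coefficients of restricted eigenfunctions in thin ladders: asymptotics without geometric hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

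\begin{abstract}
Let $H$ be a closed submanifold of a closed Riemannian $n$-manifold $M$. We sum the squared Fourier coefficients on $H$ of the eigenfunctions of $M$ over the frequency pairs with $\lambda_j\le\lambda$ and $|\mu_k-c\lambda_j|\le\epsilon$, where $0<c<1$. Wyman, Xi and Zelditch found the leading term, with remainder $o(\lambda^{n-1})$, under cleanliness and dimension hypotheses on the set of geodesic bi-angles. We show that for every pair $(M,H)$ this formula holds for all but countably many slopes $c$. Outside a set of slopes of Hausdorff dimension zero, the remainder is $O(\lambda^{n-1}/\log\lambda)$, and the formula persists when $\lambda_j$ is confined to a window whose length tends to infinity arbitrarily slowly. We also determine the limiting distribution of $\mu_k-c\lambda_j$ at every slope, by means of a bi-angle trace formula that needs no cleanliness.
\end{abstract}

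\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $H$ is a closed embedded submanifold, of dimension $1\le d\le n-1$, of a closed connected $C^\infty$ Riemannian $n$-manifold $(M,g)$. Choose real orthonormal eigenbases
\[
-\Delta_M\varphi_j=\lambda_j^2\varphi_j,\qquad -\Delta_He_k=\mu_k^2e_k,\qquad \lambda_j,\mu_k\ge0,
\]
where $H$ carries the induced metric. The squared Fourier coefficients of $\varphi_j|_H$ are
\[
w_{jk}=\Big|\int_H\varphi_je_k\,dV_H\Big|^2 .
\]
We ask how these weights are distributed within a bounded distance of a ray $\mu=c\lambda$, $0<c<1$. At this scale the answer depends on the long-time behavior of the geodesic flows of both $M$ and $H$, and the known results make assumptions on these flows. Our purpose is to show that no assumption is needed once a very small set of slopes $c$ is removed, and to describe what happens at the remaining slopes.

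\subsection{Kuznecov--Weyl sums}

Put $x_{jk}=\mu_k-c\lambda_j$, and define the ladder sums
\[
N^c_\psi(\lambda)=\sum_{\lambda_j\le\lambda}\sum_k\psi(x_{jk})\,w_{jk}.
\]
The sum is called \emph{fuzzy} if $\hat\psi\in C_0^\infty(\R)$, where $\hat\psi(s)=\int e^{-isx}\psi(x)\,dx$. It is called \emph{sharp} if $\psi$ is the indicator function of a bounded interval $I$, and we then write $N_I^c$. The expected density is
\[
A_c=(2\pi)^{-n}\vol(S^{d-1})\vol(S^{n-d-1})\vol(H)\,c^{d-1}(1-c^2)^{\frac{n-d-2}{2}} .
\]

These sums were introduced by Wyman, Xi and Zelditch. In \cite{WXZ20} they treated arbitrary $(M,H)$, with sharp windows whose width tends to infinity. Windows of fixed width are the subject of \cite{WXZ22}, where a set $\mathcal G_c^0$ of geodesic bi-angles is assumed to be clean. Under that assumption they obtain fuzzy asymptotics with remainder $O(\lambda^{n-2})$ if $\supp\hat\psi$ is sufficiently small, and $O(\lambda^{n-3/2})$ otherwise \cite[Theorems 1.1 and 1.18]{WXZ22}. If, in addition, the trivial component of $\mathcal G_c^0$ has larger dimension than all the others, they obtain sharp asymptotics with remainder $o(\lambda^{n-1})$ \cite[Theorem 1.22]{WXZ22}.

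Our main result has no geometric hypothesis and gives a rate for the sharp sums.

\begin{theorem}\label{main}
For every $(M,g,H)$ there is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension zero such that the following hold for $c\in(0,1)\setminus\mathcal E$.
\begin{enumerate}
\item[(a)] If $\hat\psi\in C_0^\infty(\R)$, with $\psi$ even in case $n=2$, then
\[
N^c_\psi(\lambda)=\frac{A_c}{n-1}\,\hat\psi(0)\,\lambda^{n-1}+O(\lambda^{n-2}).
\]
\item[(b)] Uniformly over the intervals $I$ contained in any fixed bounded set,
\[
N^c_I(\lambda)=\frac{A_c}{n-1}\,|I|\,\lambda^{n-1}+O\Big(\frac{\lambda^{n-1}}{\log\lambda}\Big).
\]
\end{enumerate}
\end{theorem}

The new content of (a) is geometric: off $\mathcal E$, the cleanliness and support hypotheses of \cite[Theorem 1.1]{WXZ22} hold automatically. Part (b) also requires a long-time estimate. It gives asymptotics even for shrinking windows, provided $|I|\log\lambda\to\infty$.

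\subsection{Short windows in $\lambda_j$}

Part (b) follows from a local statement. Let $G_M^t$ and $G_H^t$ be the homogeneous geodesic flows, and set
\[
\omega(T)=(2+T)\sup_{|t|\le T}\big(\|dG_M^t\|_{L^\infty(S^*M)}+\|dG_H^t\|_{L^\infty(S^*H)}\big).
\]
Then $2+T\le\omega(T)\le Ce^{CT}$ and $\omega(T+1)\le C\omega(T)$.

\begin{theorem}\label{short}
Let $c\in(0,1)\setminus\mathcal E$ and $R>0$. There are $C,N$ such that for all intervals $I\subset[-R,R]$, all $1\le L\le\lambda$ and all $T\ge1$,
\[
\Big|N_I^c(\lambda+L)-N_I^c(\lambda)-A_c|I|\int_\lambda^{\lambda+L}\tau^{n-2}d\tau\Big|
\le C\lambda^{n-2}\Big(\frac LT+\omega(T)^N\Big).
\]
In particular the left side is $O(L\lambda^{n-2}/\log L)$ for $L\ge2$. If $\omega$ grows at most polynomially, it is $O(L^{1-\kappa}\lambda^{n-2})$ for some $\kappa>0$, and the remainder in Theorem \ref{main}(b) is $O(\lambda^{n-1-\kappa})$.
\end{theorem}

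The power saving applies, for instance, to every closed curve in a flat torus or a round sphere.

\subsection{Geometric objects: bi-angles and resonant slopes}\label{geom}

Let $X=M\times H$ and $m=\dim X=n+d$. On $T^*X$, let $p$ and $q$ be the lengths of the $M$- and $H$-components of a covector. The punctured conormal bundle of the diagonal copy of $H$ in $X$ is
\[
\Lambda=\{(y,\xi;y,-\pi_H\xi):y\in H,\ \xi\in T_y^*M\setminus0\},
\]
where $\pi_H$ denotes restriction to $T_yH$. Put
\[
S^c=\Lambda\cap\{p=1,\ q=c\},\qquad \Phi^{s,t}=G_M^{cs+t}\times G_H^{-s},\qquad \Phi^s=\Phi^{s,0}.
\]
The manifold $S^c$ has dimension $m-2$ and fibers over $H$ with fiber $S^{d-1}\times S^{n-d-1}$. Let $\ell$ be the probability measure on it obtained from $dV_H$ and the rotation-invariant measures on the fibers.

For $\zeta=(y,\xi;y,-\pi_H\xi)\in S^c$, the condition $\Phi^{s,t}\zeta\in S^c$ means that $G_M^{cs+t}(y,\xi)$ lies over $H$ and that
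\[
\pi_HG_M^{cs+t}(y,\xi)=G_H^s(y,\pi_H\xi).
\]
This is the equation of a \emph{$(c,s,t)$-bi-angle} in \cite{WXZ22}, and $\mathcal G_c^0$ is its set of solutions $(s,\zeta)$ with $t=0$. We fix a complete Riemannian metric on $T^*X$ and write
\[
\mathcal R_c=\{\zeta\in S^c:\Phi^s\zeta\in S^c\text{ for some }s\ne0\},\qquad
\eta_c(s)=\dist(\Phi^sS^c,S^c).
\]

\begin{definition}
The slope $c$ is \emph{non-resonant} if $\mathcal R_c=\emptyset$. It is \emph{Diophantine} if, moreover, there are $C,\beta>0$ with $\eta_c(s)\ge C^{-1}\omega(|s|)^{-\beta}$ for $|s|\ge1$. The set $\mathcal E$ consists of the slopes that are not Diophantine.
\end{definition}

We next attach a weight to each bi-angle. For each $t$, the map $\iota_t(r,\zeta)=\Phi^{r,t}\zeta$ is an immersion of $\R\times S^c$ (see \S\ref{flowout}). Suppose that $\zeta=\Phi^{s,t}\zeta_0$ with $\zeta,\zeta_0\in S^c$. Then two sheets pass through $\zeta$: the image of $\iota_t$ near $(s,\zeta_0)$, and that of $\iota_0$ near $(0,\zeta)$. If they are not tangent at $\zeta$, put $\mathfrak a(s,t,\zeta)=0$. If they are tangent, put
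\[
\mathfrak a(s,t,\zeta)=\mathfrak m\,\big|\det\big((d\iota_0)^{-1}d\iota_t\big)\big|^{-1/2}.
\]
The determinant is taken relative to $dr\,d\ell$, and $\mathfrak m$ is the Maslov factor of modulus one defined in \S\ref{flowout}. The \emph{bi-angle measure} $\mathfrak b_c$ on $\R^2$ is given by
\begin{equation}\label{bdef}
\int F\,d\mathfrak b_c=\int_{S^c}\ \sum_{(s,t):\ \zeta\in\Phi^{s,t}S^c}F(s,t)\,\mathfrak a(s,t,\zeta)\,d\ell(\zeta).
\end{equation}
It is a locally finite complex measure, equal to $\delta_{(0,0)}$ near the origin.

\subsection{Asymptotics at an arbitrary slope}

\begin{theorem}\label{limit}
For every $(M,g,H)$ and every $c\in(0,1)$ there is a unique positive tempered measure $\nu_c$ on $\R$ with
\begin{equation}\label{nudef}
\int\psi\,d\nu_c=\int_{\{t=0\}}\hat\psi(s)\,d\mathfrak b_c(s,t)\qquad(\hat\psi\in C_0^\infty).
\end{equation}
If $\psi$ is a Schwartz function, or the indicator function of a bounded interval whose endpoints are not atoms of $\nu_c$, then
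\[
N_\psi^c(\lambda)=\frac{A_c}{n-1}\,\lambda^{n-1}\int\psi\,d\nu_c+o(\lambda^{n-1}).
\]
If $\ell(\mathcal R_c)=0$, then $\nu_c$ is Lebesgue measure. This is the case for all but countably many $c$.
\end{theorem}

The hypotheses of \cite[Theorem 1.22]{WXZ22} make every non-trivial component of $\mathcal G_c^0$ a manifold of dimension less than $\dim S^c$. They therefore imply $\ell(\mathcal R_c)=0$, so that theorem is a special case of Theorem \ref{limit}.

We deduce Theorem \ref{limit} from a trace formula for the twice-smoothed sums
\[
N^c_{\psi,\rho}(\lambda)=\sum_{j,k}\rho(\lambda-\lambda_j)\,\psi(x_{jk})\,w_{jk}.
\]

\begin{theorem}\label{trace}
For every $(M,g,H)$, every $c\in(0,1)$, and all $\hat\psi,\hat\rho\in C_0^\infty(\R)$,
\[
N^c_{\psi,\rho}(\lambda)=A_c\lambda^{n-2}\int e^{it\lambda}\hat\psi(s)\hat\rho(t)\,d\mathfrak b_c(s,t)+o(\lambda^{n-2}).
\]
\end{theorem}

\begin{corollary}\label{jumps}
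Suppose that for $\ell$-almost every $\zeta$ there is no $(s,t)\ne(0,0)$ with $\Phi^{s,t}\zeta\in S^c$. Then for each bounded interval $I$ and each fixed $L>0$,
\[
N_I^c(\lambda+L)-N_I^c(\lambda)=A_c|I|L\lambda^{n-2}+o(\lambda^{n-2}).
\]
In particular, the jumps of $N_I^c$ are $o(\lambda^{n-2})$.
\end{corollary}

\subsection{Outline of the proofs}

Section \ref{sharp} contains examples, and Section \ref{proj} expresses the sums in terms of a Lagrangian distribution on $X$. The main geometric observation is in Section \ref{res}: all resonant slopes are critical values of a single smooth function, and nearly resonant slopes are near-critical values. Yomdin's quantitative Sard theorem then shows that $\mathcal E$ has dimension zero. Section \ref{tr} proves the results valid at every slope, and Section \ref{fuzzy} proves Theorem \ref{main}(a). In Section \ref{long} we estimate the Fourier transform of the distribution of $x_{jk}$ at frequency $s$, losing only a power of $\omega(|s|)$. A Tauberian argument then gives Theorems \ref{short} and \ref{main}(b).

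\subsection{Related results and problems}

The formulation on $M\times H$ and the notion of bi-angle are taken from \cite{WXZ22}, which builds on \cite{GU,TU}. The treatment of non-clean intersections in Section \ref{tr} follows Safarov's method for the pointwise Weyl law \cite{SV}. Wyman and Xi \cite{WX} adapted that method to the periods $\int_H\varphi_j\,dV_H$; see also \cite{Ch}.

Logarithmic gains in Weyl and Kuznecov remainders are known under curvature or dynamical assumptions \cite{Be,CG1}. Improved remainders are also known for typical metrics \cite{CG2,KWX}, and \cite{CG2} uses a quantitative Sard theorem of Yomdin for this purpose. In Theorem \ref{main} the metric and the submanifold are arbitrary, and only the slope is selected. Section \ref{long} uses the first step of the usual proof of Egorov's theorem up to the Ehrenfest time, as in \cite{BR}.

Brown \cite{Br} bounds individual coefficients under a recurrence condition, and Zelditch \cite{Ze} treats $c=1$ for totally geodesic $H$. We do not consider $c=1$ or two-term expansions of $N_\psi^c$. We do not know whether the factor $1/\log\lambda$ can be improved for general $(M,H)$.

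\section{Sharpness of the results}\label{sharp}

\subsection{Flat tori}

Let $M=\R^2/2\pi\Z^2$ and $H=\{x_2=0\}$, an example also used in \cite{WXZ20,WXZ22}. Then
\[
N_I^c(\lambda)=\frac1{2\pi}\#\{j\in\Z^2:|j|\le\lambda,\ |j_1|-c|j|\in I\}.
\]

\begin{proposition}
In this example the following hold.
\begin{enumerate}
\item[(i)] The measure $\nu_c$ has an atom for a dense set of $c$.
\item[(ii)] For any positive function $\varepsilon(\lambda)\to0$, the estimate
\[
\sup_{I\subset[-1,1]}\big|N_I^c(\lambda)-A_c|I|\lambda\big|=O(\lambda\varepsilon(\lambda))
\]
fails for a residual set of $c$. Thus the exceptional set in Theorem \ref{main}(b) cannot be made countable, even with a weaker rate.
\item[(iii)] For every $c$, the remainder in Theorem \ref{main}(a) cannot be replaced by $o(\lambda^{n-2})$. Also, no fixed $L$ gives an asymptotic formula in Theorem \ref{short} for all $I$.
\end{enumerate}
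\end{proposition}

\begin{proof}
(i) If $c=|j_1|/|j|$ for some $j\in\Z^2$, the multiples of $j$ show that $\liminf\lambda^{-1}N^c_{\{0\}}(\lambda)>0$.

(ii) Let $U_l$ be the set of $c$ for which there are $\lambda>l$ and $0<\epsilon<1$ with
$N^c_{(-\epsilon,\epsilon)}(\lambda)-2\epsilon A_c\lambda>l\lambda\varepsilon(\lambda)$.
The left side is lower semicontinuous in $c$, so $U_l$ is open. It contains the slopes in (i), so it is dense. The estimate fails on $\bigcap_lU_l$.

(iii) Infinitely many $j$ satisfy $\big||j_1|-c|j|\big|\le2$. So if $\psi>0$, infinitely many jumps of $N_\psi^c$ exceed a positive constant. Finally, the increments of $N_I^c$ lie in $(2\pi)^{-1}\Z$, whereas $0<A_c|I|L<(2\pi)^{-1}$ for short $I$.
\end{proof}

\subsection{The sphere}

The weights $\mathfrak a$ do not appear in the leading coefficient as stated in \cite[Theorem 1.18]{WXZ22}, but they are needed even in the clean case. Let $H$ be the equator of the unit sphere $S^2$ and let $c=1/2$. Then $\mathcal G_c^0=4\pi\Z\times S^c$. If all weights were $1$, Poisson summation would show that $\nu_c$ is carried by $\frac12\Z$. In fact the numbers $x_{jk}$ have the form $k-\frac12\sqrt{l(l+1)}$ with $k,l$ integers, so $\nu_c$ is carried by $\frac14+\frac12\Z$.

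\section{Fuzzy ladder projectors}\label{proj}

Except in Section \ref{res}, the slope $c$ is fixed and constants may depend on it. We write $\la x\ra=1+|x|$. The results quoted as (A1)--(A6) are stated in the Appendix. For $J=(\lambda,\lambda+L]$ put
\[
N_\psi^c(J)=N_\psi^c(\lambda+L)-N_\psi^c(\lambda),\qquad V_J=A_c\int_J\tau^{n-2}d\tau .
\]

\subsection{Short-time estimates}

\begin{lemma}\label{basic}
There is $s_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For $l\ge0$ and $x\in\R$, the sum of the $w_{jk}$ with $\lambda_j\in[l,l+1]$ and $x_{jk}\in[x,x+1]$ is at most $C\la l\ra^{n-2}\la x\ra^2$.
\item[(ii)] If $\psi,\rho$ are Schwartz and $\hat\rho(0)=1$, then $N_\psi^c(\lambda)=\int_1^\lambda N^c_{\psi,\rho}(\tau)\,d\tau+O(\lambda^{n-2})$.
\item[(iii)] If $\hat\psi,\hat\rho\in C_0^\infty([-s_1,s_1])$, then $N^c_{\psi,\rho}(\lambda)=A_c\hat\psi(0)\hat\rho(0)\lambda^{n-2}+O(\lambda^{n-3})$.
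\item[(iv)] We have $N_\psi^c(J)=\hat\psi(0)V_J+O(\lambda^{n-2})$, uniformly for $1\le L\le\lambda$ and for $\hat\psi$ in a bounded subset of $C_0^\infty([-s_1,s_1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $l\ge1$ and $|x|/l$ is small, apply (A1) at $(cl+x,l)$ with a positive test function. Otherwise $\la l\ra\le C\la x\ra$, and it is enough to use the local Weyl bound
\begin{equation}\label{weyl}
\sum_{\lambda_j\le l+1}\sum_kw_{jk}=\int_H\sum_{\lambda_j\le l+1}\varphi_j^2\,dV_H\le C\la l\ra^n .
\end{equation}

(ii) The difference $\one_{\{\lambda_j\le\lambda\}}-\int_1^\lambda\rho(\tau-\lambda_j)\,d\tau$ is $O(\la\lambda-\lambda_j\ra^{-N}+\la\lambda_j\ra^{-N})$ for every $N$. Now sum, using (i).

(iii) Apply (A1) at $(c\lambda,\lambda)$ to $\chi(\mu',\lambda')=\psi(c\lambda'-\mu')\rho(\lambda')$.

(iv) For each $\psi$ this follows from (ii) and (iii), because $\int_J\tau^{n-3}d\tau=O(\lambda^{n-2})$. The maps $\hat\psi\mapsto\lambda^{2-n}(N_\psi^c(J)-\hat\psi(0)V_J)$ are thus a pointwise bounded family of continuous linear forms on a Fr\'echet space. The Banach--Steinhaus theorem gives the uniformity.
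\end{proof}

\subsection{Two commuting operators}

The square roots of $-\Delta_M$ and $-\Delta_H$ are not pseudodifferential on $X$, so we modify them away from the ray. Let $D=\sqrt{-\Delta_X}$, and let $B=-\Delta_HD^{-2}$, taken to be $0$ on $\ker D$. Put $b_0=c^2/(1+c^2)$. Choose real $g_1,g_2\in C^\infty([0,1])$ such that $g_1>0$, $g_2$ vanishes only at $b_0$, and
\[
g_1(b)=\sqrt{1-b},\qquad g_2(b)=\sqrt b-c\sqrt{1-b}\qquad\text{near }b_0 .
\]
By (A5), $P=Dg_1(B)$ and $Q=Dg_2(B)$ are commuting self-adjoint classical pseudodifferential operators of order one, and $P\ge0$ is elliptic. The characteristic set of $Q$ is $\{q=cp\}$. On a neighborhood $U=\{|q/p-c|<\epsilon_0\}$ of it, the principal symbols are $\sigma_P=p$ and $\sigma_Q=q-cp$.

Let $u$ be the distribution $F\mapsto\int_HF(y,y)\,dV_H(y)$ on $X$, so that $w_{jk}=|\la u,\varphi_j\otimes e_k\ra|^2$. When $\mu_k/\lambda_j$ is near $c$, the eigenvalues of $P$ and $Q$ on $\varphi_j\otimes e_k$ are $\lambda_j$ and $x_{jk}$. For all other pairs, both $x_{jk}$ and the eigenvalue of $Q$ have modulus at least $(\lambda_j+\mu_k)/C$. Hence \eqref{weyl} gives, for Schwartz $\psi$, bounded rapidly decreasing $F$, and every $N$,
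\begin{equation}\label{replace}
\Big|\sum_{j,k}F(\lambda_j)\psi(x_{jk})w_{jk}-\la F(P)\psi(Q)u,u\ra\Big|\le C_N\sup_\tau\la\tau\ra^{-N}|F(\tau)| .
\end{equation}
Here $C_N$ depends on $\psi$ only through $|\psi|$.

\subsection{The flow-out of $S^c$}\label{flowout}

On $\Lambda$ we have $q=|\xi^{\top}|$ and $p^2=|\xi^{\top}|^2+|\xi^\perp|^2$, in terms of the tangential and normal parts of $\xi$. So $dp$ and $dq$ are independent on $T\Lambda$ wherever $0<q<p$. Since $\Lambda$ is Lagrangian, it follows that
\begin{equation}\label{transv}
\text{the Hamilton fields }\mathsf H_p,\mathsf H_q\text{ are independent modulo }T\Lambda\text{ where }0<q<p .
\end{equation}
Consequently there is $s_0>0$ such that $(s,t,\zeta)\mapsto\Phi^{s,t}\zeta$ embeds $[-s_0,s_0]^2\times S^c$. In particular each $\iota_t$ is an immersion. Moreover, for fixed $\zeta$ the pairs $(s,t)$ in \eqref{bdef} are $s_0$-separated. Since $\mathfrak a$ is bounded when $(s,t)$ is, $\mathfrak b_c$ is locally finite and equals $\delta_{(0,0)}$ near the origin. Let
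\[
\Lambda_{s,t}=\R_+\cdot\iota_t\big((s-s_0,s+s_0)\times S^c\big).
\]
This is an embedded conic Lagrangian, parametrized by $(p,r,\zeta)$. The next lemma is the counterpart of \cite[Lemma 3.1]{WXZ22}.

\begin{lemma}\label{lagr}
Let $\hat f\in C_0^\infty((-s_0,s_0))$, $v=f(Q)u$ and $v_{s,t}=e^{isQ-itP}v$. Then $v_{s,t}$ is a smooth family of classical Lagrangian distributions of order $\frac{n-1}2-\frac m4$ on $\Lambda_{s,t}$, with wave front set in $\{r-s\in\supp\hat f\}$. Its principal symbol is
\[
C_0\,\hat f(r-s)\,|p^{n-2}dp\,dr\,d\ell|^{1/2}\otimes\mathbf m(r,t,\zeta).
\]
Here $C_0$ is a constant, $\mathbf m$ is a locally constant unit Maslov section over $\R^2\times S^c$, and neither depends on $f$ or $s$.
\end{lemma}

\begin{proof}
Identify functions with half-densities by the Riemannian volume. The distribution $u$ is conormal, of order $\frac n2-\frac m4$, and its symbol on $\Lambda$ is a constant times $|dV_H\,d\xi|^{1/2}$. Microlocally in $U$ we have $P^2=-\Delta_M$ and $(Q+cP)^2=-\Delta_H$, so the subprincipal symbols of $P$ and $Q$ vanish there. Therefore $u_{r,t}=e^{irQ-itP}u$ is, in $U$, Lagrangian on $\Phi^{r,t}\Lambda$, and its symbol is that of $u$ transported by the flow \cite{DG}. Now
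\[
v_{s,t}=\frac1{2\pi}\int\hat f(r-s)\,u_{r,t}\,dr .
\]
Write $u_{r,t}$ locally as an oscillatory integral with a non-degenerate phase $\phi$. On the critical set of $\phi$ we have $\partial_r\phi=\sigma_Q$, so only $\{q=cp\}$ contributes singularities. Since $d(q-cp)\ne0$ on $T\Lambda$ there, $\phi$ remains non-degenerate when $r$ is counted as a phase variable, and it then parametrizes $\Lambda_{s,t}$. This lowers the order by $\frac12$ and replaces the density $dV_H\,d\xi$ by $dr\,dV_H\,d\xi/|d(q-cp)|$. In polar coordinates for $\xi^\top$ and $\xi^\perp$, the latter is a constant multiple of $p^{n-2}dp\,dr\,d\ell$.
\end{proof}

The Maslov line at a point of a Lagrangian depends only on the tangent plane \cite[\S21.6]{Ho}. So when the two sheets of \S\ref{geom} are tangent, we may define
\[
\mathfrak m=\mathbf m(s,t,\zeta_0)/\mathbf m(0,0,\zeta).
\]
The flow $\Phi^r$ acts on both sheets by translation in $r$, which preserves $dr\,d\ell$, and $\mathbf m$ is locally constant. Hence comparing the sheets at $\Phi^r\zeta$ instead of $\zeta$ gives the same weight $\mathfrak a(s,t,\zeta)$.

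\section{The set of resonant slopes}\label{res}

We now treat all slopes at once. Define the $m$-dimensional manifold $Y$ and the map $\Psi:Y\to T^*X$ by
\[
Y=(\R\setminus0)\times\big(\Lambda\cap\{p=1,\ 0<q<1\}\big),\qquad
\Psi(s,\zeta)=\big(G_M^{q(\zeta)s}\times G_H^{-s}\big)\zeta .
\]
Thus $\mathcal R_c$ is the projection to $S^c$ of $\Psi^{-1}(\Lambda)\cap\{q=c\}$.

Let $\alpha$ be the canonical one-form of $T^*X$. Both geodesic flows preserve $\alpha$, and $\alpha(\mathsf H_p)=p$, $\alpha(\mathsf H_q)=q$. Also, $\alpha$ vanishes on $T\Lambda$. Since $p=1$ on $Y$, we obtain
\begin{equation}\label{key}
\Psi^*\alpha=d(qs)-q\,ds=s\,dq .
\end{equation}
Both propositions of this section rest on this identity.

\subsection{Resonances of positive measure}

\begin{proposition}\label{countable}
We have $\ell(\mathcal R_c)=0$ for all but countably many $c$.
\end{proposition}

\begin{proof}
Let $(s,\zeta)\in\Psi^{-1}(\Lambda)$, and let $W\subset T_{(s,\zeta)}Y$ be the inverse image of $T\Lambda$ under $d\Psi$. By \eqref{key} and $s\ne0$, the space $W$ lies in the hyperplane $\ker dq$. The vector $\partial_s$ also lies in this hyperplane. It is not in $W$, because $d\Psi(\partial_s)=q\mathsf H_p-\mathsf H_q$ is not tangent to $\Lambda$, by \eqref{transv}. So $W$ has codimension at least two.

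It follows that two of the local defining functions of $\Lambda$ pull back to functions with independent differentials at $(s,\zeta)$. Hence $\Psi^{-1}(\Lambda)$ is covered by countably many submanifolds of dimension $m-2$, and its $(m-2)$-dimensional Hausdorff measure is $\sigma$-finite. Its slices $\{q=c\}$ are disjoint, so all but countably many of them are null. Since $\dim S^c=m-2$, a null slice projects to an $\ell$-null set.
\end{proof}

\subsection{Near resonances}

\begin{lemma}\label{deriv}
Let $k\ge1$. On compact subsets of the punctured cotangent bundles, and for $|t|\le T$, the derivatives of order $k$ of $G_M^t(\zeta)$ and $G_H^t(\zeta)$ with respect to $(t,\zeta)$ are $O(\omega(T)^{2k})$.
\end{lemma}

\begin{proof}
By homogeneity we may work on the unit cosphere bundle. By composing with the short-time flow, we need only treat derivatives in $\zeta$. Write $G^t$ as a composite of at most $T+1$ maps of time at most one, in charts from a finite atlas chosen along the orbit. Let $D_k$ be the largest norm of a $k$th derivative of a composite of consecutive factors. Then $D_1\le C\omega(T)/(2+T)$.

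When one more factor is applied, the $k$th derivative is multiplied by the differential of that factor. It also acquires a term bounded by $C_k\sum D_{k_1}\cdots D_{k_i}$, where $i\ge2$ and $k_1+\dots+k_i=k$. Each such term is later multiplied by the differential of the composite of the remaining factors. So for $k\ge2$,
\[
D_k\le C_k(T+1)D_1\sum D_{k_1}\cdots D_{k_i}\le C_k'\,\omega(T)\sum D_{k_1}\cdots D_{k_i}.
\]
Induction gives $D_k=O(\omega(T)^{2k-1})$.
\end{proof}

\begin{proposition}\label{dimzero}
The set $\mathcal E$ has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Take local coordinates $(z',z'')$ on $X$ in which the diagonal copy of $H$ is $\{z''=0\}$. Then $\Lambda$ is given by $z''=0$, $\zeta'=0$. The function $\zeta''\cdot z''$ vanishes on $\Lambda$, and its differential equals $\alpha$ at each point of $\Lambda$, as a covector of $T^*X$. A partition of unity on $X$ produces $\Theta\in C^\infty(T^*X)$ with the same two properties. Define
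\[
F=q-s^{-1}\,\Theta\circ\Psi\in C^\infty(Y).
\]
By \eqref{key},
\begin{equation}\label{dF}
dF=s^{-1}\Psi^*(\alpha-d\Theta)+s^{-2}(\Theta\circ\Psi)\,ds .
\end{equation}
In particular, every resonant slope is a critical value of $F$.

Fix a compact interval $\mathcal C\subset(0,1)$. For an integer $l\ge2$ and $0<\eta<1$, let
\[
\mathcal E(l,\eta)=\{c\in\mathcal C:\eta_c(s)\le\eta\text{ for some }s\text{ with }1/l\le|s|\le l\}.
\]
If $c\in\mathcal E(l,\eta)$, there is a point $(s,\zeta)$ with $1/l\le|s|\le l$ and $q(\zeta)=c$ such that $\Psi(s,\zeta)$ is within $\eta$ of $S^c$. At $\Psi(s,\zeta)$ we then have $|\Theta|+|\alpha-d\Theta|\le C\eta$.

Cover $\{1/l\le|s|\le l,\ q\in\mathcal C\}$ by $O(l^2)$ charts, each a copy of the unit ball of $\R^m$ scaled by $1/(2l)$ in the $s$ direction. Fix $k\ge2$. By Lemma \ref{deriv}, \eqref{dF} and $l\le\omega(l)$, there is a number $K=C\omega(l)^N$, with $C,N$ independent of $l$ and $\eta$, such that $\|F\|_{C^k}\le K$ in each chart and
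\[
|F-c|+|dF|\le K\eta\quad\text{at each point }(s,\zeta)\text{ as above}.
\]
Apply (A3) to $F/K$ in each chart. We find that $\mathcal E(l,\eta)$ is covered by $Cl^2\eta^{-m/k}$ intervals of length $3K\eta$.

Let $0<\gamma<1$. Choose $k\ge2m/\gamma$, and take $\eta=\omega(l)^{-\beta}$. For $\beta$ large, the sum of the $\gamma$th powers of the lengths of these intervals is at most
\[
Cl^2\omega(l)^{N-\beta\gamma/2}\le Cl^{-2}.
\]
Hence the set of $c$ lying in $\mathcal E(l,\omega(l)^{-\beta})$ for infinitely many $l$ has $\gamma$-dimensional Hausdorff measure zero.

Any other $c\in\mathcal C$ is Diophantine. Indeed, it is non-resonant, since a resonant slope lies in these sets for all large $l$. For large $|s|$, taking $l=\lceil|s|\rceil$ gives $\eta_c(s)>\omega(l)^{-\beta}\ge C^{-1}\omega(|s|)^{-\beta}$. On the remaining compact range of $|s|\ge1$, the function $\eta_c$ is continuous and positive. Since $\gamma$ and $\mathcal C$ are arbitrary, the proposition follows.
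\end{proof}

\section{Asymptotics of $N^c_{\psi,\rho}$: Proof of Theorems \ref{trace} and \ref{limit}}\label{tr}

\subsection{Proof of Theorem \ref{trace}}

We first take $\psi(x)=e^{isx}f(x)^2$, where $s$ is fixed and $f$ is real and as in Lemma \ref{lagr}. By \eqref{replace},
\begin{equation}\label{pair}
N^c_{\psi,\rho}(\lambda)=\frac1{2\pi}\int\hat\rho(t)e^{it\lambda}\la v_{s,t},v\ra\,dt+O(\lambda^{-\infty}).
\end{equation}

\emph{Step 1: the local computation.} Insert a fine partition of unity in $t$, and a fine microlocal partition of unity in each factor. A term in which the two wave front sets never meet is smooth in $t$ and contributes $O(\lambda^{-\infty})$. By compactness, every other term is localized near a time $t_0$ and a point of $\Lambda_{s,t_0}\cap\Lambda_{0,0}$.

By (A6) there are local coordinates on $X$ in which
\[
\Lambda_{s,t}=\{(\partial_\xi h_1(t,\xi),\xi)\},\qquad\Lambda_{0,0}=\{(\partial_\xi h_2(\xi),\xi)\},
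\]
with $h_1,h_2$ homogeneous of degree one in $\xi\in\R^m$. The Hamilton--Jacobi equation reads $\partial_th_1=p(\partial_\xi h_1,\xi)>0$. The localized factors have Fourier transforms $e^{-ih_1}b_1$ and $e^{-ih_2}b_2$, where $b_1,b_2$ are classical symbols of order $(n-1-m)/2$ with leading parts $b_1^0,b_2^0$. By Plancherel's formula, the term in question is
\[
(2\pi)^{-m-1}\iint\hat\rho(t)\,e^{i(t\lambda-h_1(t,\xi)+h_2(\xi))}\,b_1(t,\xi)\overline{b_2(\xi)}\,d\xi\,dt .
\]

Put $\xi=\lambda\tau\theta$, where $\theta$ ranges over the hypersurface $p(\partial_\xi h_2(\theta),\theta)=1$, with Leray measure $d\theta$. The phase becomes $\lambda\,[\,t-\tau(h_1(t,\theta)-h_2(\theta))\,]$. Integration by parts in $t$ lets us restrict $\tau$ to a compact subset of $(0,\infty)$. For fixed $\theta$, the only critical point in $(t,\tau)$ is given by
\[
h_1(t(\theta),\theta)=h_2(\theta),\qquad\tau(\theta)=1/\partial_th_1(t(\theta),\theta).
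\]
The Hessian there has determinant $-(\partial_th_1)^2$ and signature zero. Stationary phase gives
\begin{equation}\label{sp}
(2\pi)^{-m}\lambda^{n-2}\int e^{i\lambda t(\theta)}\hat\rho(t(\theta))\,\tau(\theta)^{n-1}\,b_1^0(t(\theta),\theta)\overline{b_2^0(\theta)}\,d\theta+O(\lambda^{n-3}).
\end{equation}

Let $\Gamma$ be the critical set of the smooth function $t(\theta)$. The integral over the complement of $\Gamma$ tends to zero: approximate the amplitude in $L^1$ by test functions supported in this open set, and integrate by parts. By Euler's identity, the equation $\partial_\xi h_1(t,\theta)=\partial_\xi h_2(\theta)$ holds exactly when $t=t(\theta)$ and $\theta\in\Gamma$. So $\Gamma$ parametrizes the intersections of $\Lambda_{0,0}\cap\{p=1\}$ with the family $\Lambda_{s,t}$, and $\tau=1$ on $\Gamma$.

The map $\theta\mapsto\partial_\xi h_1(t(\theta),\theta)-\partial_\xi h_2(\theta)$ vanishes on $\Gamma$, so its differential vanishes at almost every point of $\Gamma$. Since $dt=0$ on $\Gamma$, homogeneity gives $\partial^2_\xi h_1=\partial^2_\xi h_2$ at those points. Thus the two Lagrangians are tangent almost everywhere on $\Gamma$. Where they are tangent, $b_1^0\overline{b_2^0}\,d\theta$ is a universal constant times the Hermitian product of the principal symbols, divided by $|dp|$.

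\emph{Step 2: summing the local terms.} A point $\iota_0(r,\zeta)$ of $\Lambda_{0,0}$ equals $\iota_t(r+s',\zeta_0)$ precisely when $\zeta=\Phi^{s',t}\zeta_0$. By Lemma \ref{lagr} and the discussion after it, the product of the symbols at such a point, divided by $|dp|$, is
\[
|C_0|^2\,\hat f(r+s'-s)\,\hat f(-r)\,\mathfrak a(s',t,\zeta)\,dr\,d\ell(\zeta).
\]
We have $\int\hat f(r+s'-s)\hat f(-r)\,dr=2\pi\hat\psi(s')$. Summing \eqref{sp} over the partitions of unity therefore gives the formula of the theorem, with some constant in place of $A_c$. This constant is independent of $f$, $s$ and $\rho$. To identify it as $A_c$, take $s=0$, give $\hat f$ and $\hat\rho$ small supports, and compare with Lemma \ref{basic}(iii).

\emph{Step 3: general $\psi$.} Divide the formula by $\lambda^{n-2}$. By Lemma \ref{basic}(i) and the local finiteness of $\mathfrak b_c$, both the sum and the integral are then $O(\|\hat\psi\|_{C^4})$, uniformly for $\lambda\ge1$ and for $\hat\psi$ supported in a fixed compact set. Take $f(0)=1$ and $f_\varepsilon(x)=f(\varepsilon x)$. The functions $(2\pi)^{-1}\widehat{f_\varepsilon^2}$ form an approximate identity. So any $\hat\psi\in C_0^\infty$ is a $C^4$ limit of finite linear combinations of their translates, with supports in a fixed compact set. Steps 1 and 2 apply to each translate, and the theorem follows. \qed

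\subsection{Proof of Theorem \ref{limit} and Corollary \ref{jumps}}

Let $\hat\psi,\hat\rho\in C_0^\infty$ with $\hat\rho(0)=1$. The functions
\[
t\mapsto(n-1)\lambda^{1-n}\int_1^\lambda\tau^{n-2}e^{it\tau}d\tau
\]
are bounded by $1$ and converge pointwise to $\one_{\{t=0\}}$. Lemma \ref{basic}(ii), Theorem \ref{trace} and dominated convergence show that $(n-1)A_c^{-1}\lambda^{1-n}N_\psi^c(\lambda)$ tends to the right side of \eqref{nudef}.

By Lemma \ref{basic}(i), the positive measures
\[
(n-1)A_c^{-1}\lambda^{1-n}\sum_{\lambda_j\le\lambda}\sum_kw_{jk}\,\delta_{x_{jk}}
\]
give mass at most $C\la x\ra^2$ to $[x,x+1]$. Our test functions are dense in the Schwartz space, so these measures converge in $\mathcal S'$. The limit $\nu_c$ is positive, hence a measure, and \eqref{nudef} determines it. The statement for intervals follows by approximating $\one_I$ from above and below.

If $\ell(\mathcal R_c)=0$, only $s=0$ contributes to \eqref{nudef}, so $\int\psi\,d\nu_c=\hat\psi(0)=\int\psi\,dx$. Proposition \ref{countable} completes the proof of Theorem \ref{limit}.

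Under the hypothesis of Corollary \ref{jumps} we have $\mathfrak b_c=\delta_{(0,0)}$. By Lemma \ref{basic}(i), the positive measures $A_c^{-1}\lambda^{2-n}\sum w_{jk}\delta_{(x_{jk},\lambda-\lambda_j)}$ on $\R^2$ are uniformly tempered. By Theorem \ref{trace} and density, they converge to Lebesgue measure. Evaluating on $I\times[-L,0)$ gives the formula, and letting $L\to0$ gives the bound on the jumps. \qed

\section{Proof of Theorem \ref{main}(a)}\label{fuzzy}

The set $\mathcal E$ has dimension zero by Proposition \ref{dimzero}. For part (a) we use only that $c$ is non-resonant. Multiplying $\hat\psi$ by an even cutoff, write $\psi=\psi_0+\psi_1$, where $\hat\psi_0$ has small support and $0\notin\supp\hat\psi_1$.

By Lemma \ref{lagr} and a partition of unity, the wave front set of $\psi_1(Q)u$ lies in the cone over $\{\Phi^s\zeta:s\in\supp\hat\psi_1,\ \zeta\in S^c\}$. This compact set is disjoint from $\Lambda$, so $\la e^{-itP}\psi_1(Q)u,u\ra$ is smooth for small $|t|$. Choose $\hat\rho$ supported in that range, with $\hat\rho(0)=1$. Then $N^c_{\psi_1,\rho}(\lambda)=O(\lambda^{-\infty})$ by \eqref{replace}, and Lemma \ref{basic}(ii) gives $N^c_{\psi_1}(\lambda)=O(\lambda^{n-2})$.

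For $\psi_0$, parts (ii) and (iii) of Lemma \ref{basic} give the required formula when $n\ge3$. When $n=2$ they give it with remainder $O(\log\lambda)$, and we remove the logarithm by (A2). That result applies because $\mathcal G_c^0=\{0\}\times S^c$ is clean, by \eqref{transv}. It remains to reduce to non-negative test functions. We may assume that $\psi_0$ is real and even. Choose an even $f>0$ with $\hat f\in C_0^\infty$ of small support, and set
\[
\psi_2(x)=C\sum_{l\in\Z}f(x-l)\max_{|y-l|\le1}|\psi_0(y)| .
\]
For large $C$, both $\psi_2$ and $\psi_0+\psi_2$ are even non-negative Schwartz functions with small Fourier support. Apply (A2) to each and subtract. \qed

\section{Proof of Theorems \ref{short} and \ref{main}(b)}\label{long}

Let $c$ be Diophantine. Fix $0<\delta<\min(s_0,s_1/5,1/2)$ and a strictly positive Schwartz function $f$ with $\supp\hat f\subset(-\delta,\delta)$. Put
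\[
v=f(Q)u,\qquad v_s=e^{isQ}v,\qquad\psi_s(x)=e^{isx}f(x)^2 .
\]

\begin{proposition}\label{char}
There are $C,N$ such that for all $s\in\R$ and all $J=(\lambda,\lambda+L]$ with $1\le L\le\lambda$,
\[
\Big|N^c_{\psi_s}(J)-V_J\int\psi_s\,dx\Big|\le C\lambda^{n-2}\omega(|s|)^N .
\]
\end{proposition}

\subsection{The Tauberian argument}

We first deduce the theorems from Proposition \ref{char}. Let $\nu_J=V_J^{-1}\sum_{\lambda_j\in J}\sum_kw_{jk}\delta_{x_{jk}}$. Since $V_J$ is comparable to $L\lambda^{n-2}$, the proposition gives
\[
\Big|\int e^{isx}f(x)^2\,(d\nu_J-dx)\Big|\le C\omega(T)^N/L\qquad(|s|\le T).
\]
Let $I\subset[-R,R]$, and let $S^\pm$ be as in (A4). Their Fourier transforms are supported in $[-T,T]$ and bounded by $2R+2\pi$. Since $\nu_J$ is positive, Fourier inversion gives
\[
\int_If^2d\nu_J\le\int S^+f^2d\nu_J\le\int S^+f^2dx+\frac{CT\omega(T)^N}{L}
\le\int_If^2dx+C\Big(\frac1T+\frac{\omega(T)^{N+1}}L\Big).
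\]
The function $S^-$ gives the matching lower bound. These bounds are uniform in $I$, and $f^{-2}$ is $C^1$ on $[-R,R]$. An integration by parts therefore removes the weight:
\[
\big|\nu_J(I)-|I|\big|\le C\Big(\frac1T+\frac{\omega(T)^{N+1}}L\Big).
\]
Multiplying by $V_J$ and renaming $N$, we obtain the inequality of Theorem \ref{short}.

Now take $T=1+\kappa\log L$ with $\kappa$ small. Then $\omega(T)^N\le CL^{1/2}$, and the error is $O(L\lambda^{n-2}/\log L)$. If $\omega$ grows polynomially, take $T=L^\kappa$ instead. The global estimates, including Theorem \ref{main}(b), follow by summing over the intervals $(2^{-i-1}\lambda,2^{-i}\lambda]$. \qed

\subsection{Three estimates with a finite loss of derivatives}

We identify functions on $S^*X$ with homogeneous functions of degree zero. Fix a continuous linear quantization $b\mapsto\Op(b)$ by classical operators of order zero, with $\Op(1)=\mathrm{Id}$ and $\Op(b)^*=\Op(\bar b)$. The operator
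\[
\mathrm{Err}(b)=i[Q,\Op(b)]-\Op(\mathsf H_{\sigma_Q}b)
\]
has order $-1$. We use the Besov norms
\[
\|w\|_{(\gamma)}=\sup_{i\ge0}\,2^{i\gamma}\,\big\|\one_{[2^i,2^{i+1})}(1+P)\,w\big\|_{L^2}.
\]
They are preserved by $e^{isQ}$, because $P$ and $Q$ commute. By real interpolation, pseudodifferential operators act on these spaces as they do on Sobolev spaces.

Put $\sigma=-(n-1)/2$, $\Pi_J=\one_J(P)$ and $E_l=\one_{[l,l+1)}(P)$. Lemma \ref{basic}(i) and \eqref{replace} give, for all $s$,
\begin{equation}\label{bands}
\|E_lv_s\|_{L^2}^2\le C\la l\ra^{n-2},\qquad\text{and hence}\qquad\|v_s\|_{(\sigma)}\le C .
\end{equation}
Finally let $Z=\{\Phi^r\zeta:|r|\le\delta,\ \zeta\in S^c\}$, regarded as a compact subset of $S^*X$.

\begin{lemma}\label{finite}
There are $C,N_0$ such that for all $b\in C^\infty(S^*X)$, and all $s$ and $J$ as in Proposition \ref{char}:
\begin{enumerate}
\item[(i)] $\|\mathrm{Err}(b)v_s\|_{(\sigma+1)}\le C\|b\|_{C^{N_0}}$;
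\item[(ii)] $\|\Op(b)v\|_{(\sigma+1)}\le C\|b\|_{C^{N_0}}$, provided $b=0$ on $Z$;
\item[(iii)] $|\la[\Op(b),\Pi_J]v_s,v\ra|\le C\lambda^{n-2}\|b\|_{C^{N_0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $b\mapsto\mathrm{Err}(b)$ is continuous into the operators of order $-1$. Now use \eqref{bands}.

(ii) By Lemma \ref{lagr}, the principal symbol of $\Op(b)v$ vanishes identically. So $\Op(b)v$ is Lagrangian of order $\frac{n-3}2-\frac m4$, and $\|\Op(b)v\|_{(\sigma+1)}<\infty$ by (A6). The linear map $b\mapsto\Op(b)v$ is continuous from the Fr\'echet space $\{b:b|_Z=0\}$ to $\mathcal D'(X)$. By the closed graph theorem it is continuous into the Besov space.

(iii) For any pseudodifferential operator $K$ we have
\[
\|E_l[P,K]E_{l'}\|\ge(|l-l'|-1)\,\|E_lKE_{l'}\|,
\]
because $\|(P-l-\frac12)E_l\|\le\frac12$. The iterated commutators of $P$ with $\Op(b)$ have order zero. Applying the inequality $n+2$ times gives
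\[
\|E_l\Op(b)E_{l'}\|\le C\la l-l'\ra^{-n-2}\|b\|_{C^{N_0}}.
\]
Let $\Pi=\one_{[0,\tau]}(P)$ with $\tau\in\{\lambda,\lambda+L\}$. Then
$[\Op(b),\Pi]=(1-\Pi)\Op(b)\Pi-\Pi\Op(b)(1-\Pi)$.
By \eqref{bands}, each of these two terms contributes at most
\[
C\|b\|_{C^{N_0}}\sum_{0\le l\le\tau<l'+1}\la l-l'\ra^{-n-2}\big(\la l\ra\la l'\ra\big)^{\frac{n-2}2}.
\]
For each $i\ge0$ there are at most $i+1$ pairs with $l'-l=i$, and for them $\la l\ra\la l'\ra\le C\lambda^2\la i\ra$. So the sum is $O(\lambda^{n-2})$. Since $\Pi_J$ is the difference of the two projectors $\Pi$, this proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{char}}

For $|s|\le3\delta$, the functions $\hat\psi_s$ form a bounded subset of $C_0^\infty([-s_1,s_1])$, and Lemma \ref{basic}(iv) applies. Let $|s|\ge3\delta$. Then $\int\psi_s\,dx=0$. Since $|\psi_s|$ is independent of $s$, \eqref{replace} reduces the proposition to
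\begin{equation}\label{goal}
|\la\Pi_Jv_s,v\ra|\le C\lambda^{n-2}\omega(|s|)^N .
\end{equation}

Because $c$ is Diophantine,
\[
\dist(\Phi^sZ,Z)\ge C^{-1}\min_{|s'-s|\le2\delta}\eta_c(s')\ge C^{-1}\omega(|s|)^{-\beta}.
\]
We can therefore choose a real $a\in C^\infty(S^*X)$, supported in a fixed closed cone in $U$, such that
\[
a=1\text{ on }Z,\qquad a=0\text{ on }\Phi^sZ,\qquad\|a\|_{C^{N_0}}\le C\omega(|s|)^{\beta N_0}.
\]
Put $a_r=a\circ\Phi^r$. The set $U$ is invariant, and $\Phi^r=\exp(-r\mathsf H_{\sigma_Q})$ on $U$. Hence $\partial_ra_r=-\mathsf H_{\sigma_Q}a_r$. By Lemma \ref{deriv} there is $N_1$, independent of $s$, with $\|a_r\|_{C^{N_0}}\le C\omega(|s|)^{N_1}$ for $|r|\le|s|$.

The derivative of $e^{irQ}\Op(a_r)e^{-irQ}$ in $r$ is $e^{irQ}\mathrm{Err}(a_r)e^{-irQ}$. Integrating from $0$ to $s$ and applying the result to $v_s$ gives
\[
\Op(a)v_s=e^{isQ}\Op(a_s)v-\int_0^se^{irQ}\,\mathrm{Err}(a_r)\,v_{s-r}\,dr .
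\]
Both $a_s$ and $1-a$ vanish on $Z$. So parts (i) and (ii) of Lemma \ref{finite} yield
\begin{equation}\label{gain}
\|\Op(a)v_s\|_{(\sigma+1)}+\|\Op(1-a)v\|_{(\sigma+1)}\le C\omega(|s|)^{N_1+1}.
\end{equation}

Now decompose
\[
\la\Pi_Jv_s,v\ra=\la\Pi_J\Op(a)v_s,v\ra+\la\Pi_Jv_s,\Op(1-a)v\ra+\la[\Op(a),\Pi_J]v_s,v\ra .
\]
Since $J\subset[\lambda,2\lambda]$ and $-2\sigma-1=n-2$, we have
\[
|\la\Pi_Jw,w'\ra|\le C\lambda^{n-2}\|w\|_{(\sigma+1)}\|w'\|_{(\sigma)}.
\]
Together with \eqref{bands} and \eqref{gain}, this bounds the first two terms. Lemma \ref{finite}(iii) bounds the third. This proves \eqref{goal} with $N=N_1+1$. \qed

\section{Appendix: background results}

\noindent\textbf{(A1) Short-time asymptotics} \cite[Theorem 1.4]{WXZ20}. Let $\mathcal C\subset(0,1)$ be a compact interval. If $\chi\in\mathcal S(\R^2)$ has Fourier transform supported in a sufficiently small neighborhood of $0$, depending on $M,H,\mathcal C$, then for $\mu/\lambda\in\mathcal C$ and $\lambda\ge1$,
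\[
\sum_{j,k}\chi(\mu-\mu_k,\lambda-\lambda_j)\,w_{jk}=A_{\mu/\lambda}\,\lambda^{n-2}\int\chi+O(\lambda^{n-3}).
\]

\smallskip
\noindent\textbf{(A2) Fuzzy sums with small support} \cite[Theorem 1.1]{WXZ22}. Suppose that $\mathcal G_c^0$ is clean, that $\psi\ge0$ is even, and that $\hat\psi\in C_0^\infty$ is supported sufficiently close to $0$. Then $N_\psi^c(\lambda)$ is a constant times $\lambda^{n-1}$, plus $O(\lambda^{n-2})$. We use this only for the case $n=2$ of Theorem \ref{main}(a).

\smallskip
\noindent\textbf{(A3) The quantitative Sard theorem} \cite{Yo}, \cite[Theorem 9.2]{YC}. Let $F$ be a real function on the unit ball of $\R^m$ with $\|F\|_{C^k}\le1$, where $k\ge2$, and let $0<\eta<1$. Then $F(\{|dF|\le\eta\})$ can be covered by $C_{k,m}\eta^{-m/k}$ intervals of length $\eta$.

\smallskip
\noindent\textbf{(A4) Beurling--Selberg functions} \cite{Va}. For a bounded interval $I$ and $T>0$ there are continuous integrable functions $S^-\le\one_I\le S^+$ with $\supp\widehat{S^\pm}\subset[-T,T]$ and $\|S^\pm-\one_I\|_{L^1}\le2\pi/T$.

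\smallskip
\noindent\textbf{(A5) Functional calculus} \cite{St}. Let $D_1,D_2$ be commuting self-adjoint classical operators of order one on a closed manifold, with $D_1^2+D_2^2$ elliptic. If $F$ is smooth away from $0$ and homogeneous of degree one, then $F(D_1,D_2)$ is classical of order one, with principal symbol $F(\sigma_{D_1},\sigma_{D_2})$. We apply this with $D_1=D$ and $D_2=DB$.

\smallskip
\noindent\textbf{(A6) Lagrangian distributions} \cite[\S25.1]{Ho}. On a closed $m$-manifold, a Lagrangian distribution of order $\mu$ has finite Besov norm $\|\cdot\|_{(-\mu-m/4)}$. Suppose that it is classical and supported in a chart, and that its Lagrangian is $\{(\partial_\xi h(\xi),\xi)\}$ with $h$ homogeneous of degree one. Then its Fourier transform is $e^{-ih}b$ for large $\xi$, where $b$ is a classical symbol of order $\mu-m/4$. Up to a universal constant, $b^0|d\xi|^{1/2}$ represents the principal symbol.

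Coordinates can be chosen so that, at a given non-zero covector, $\{d\xi=0\}$ is any prescribed Lagrangian plane transverse to the fiber; see \cite[Theorem 21.2.16]{Ho} and its proof. If this plane is transverse to two conic Lagrangians through the point, both take the above form.

\end{document}
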